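\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{$\mathfrak{T}$}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\z}{\zeta^{\triangleleft}}
\newcommand{\al}{\alpha^{\triangleleft}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The degrees of normal subgroup growth\\ of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which numbers occur as abscissae of convergence of normal zeta functions of finitely generated torsion-free nilpotent groups. For each $d\geq2$, the groups whose abelianisation has rank $d$ realise exactly the rational numbers $\alpha\geq d$. This is a converse to the rationality theorem of du Sautoy and Grunewald. We also show that the order of the pole at the abscissa is unbounded, even for groups on two generators.
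\end{abstract}

\section{Introduction and results}

How fast can the number of normal subgroups of a nilpotent group grow with the index? Let $G$ be a non-trivial finitely generated torsion-free nilpotent group, a \T-group for short, and write $a_k(G)$ for the number of its normal subgroups of index $k$. Grunewald, Segal and Smith~\cite{GSS} encoded these numbers in the \emph{normal zeta function}
$$\z_G(s)=\sum_{k\geq1}a_k(G)k^{-s}=\prod_{p\text{ prime}}\z_{G,p}(s).$$
Its abscissa of convergence $\al(G)$ is called the \emph{degree of normal subgroup growth} of $G$. Du Sautoy and Grunewald~\cite{dSG} proved that $\al(G)$ is rational and that $\z_G(s)$ continues meromorphically a little beyond it. Consequently
$$a_1(G)+\dots+a_N(G)\sim c\,N^{\al(G)}(\log N)^{b(G)-1},$$
where $c>0$ and $b(G)$ is the order of the pole at $\al(G)$.

There is one obvious further restriction. If $G/G'$ has torsion-free rank $d$, then $G$ maps onto $\Z^d$, so $\al(G)\geq\al(\Z^d)=d$. Our main result says that there are no others.

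\begin{theorem}\label{main}
Let $d\geq2$ be an integer and $\alpha$ a real number. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a \T-group $G$ with $\al(G)=\alpha$ such that $G/G'$ has torsion-free rank $d$.
\item[(ii)] The number $\alpha$ is rational and $\alpha\geq d$.
\end{enumerate}
The group in (i) can be taken to be $d$-generated and centre-by-metabelian.
\end{theorem}

The only \T-group with $d=1$ is $\Z$. Hence we obtain

\begin{corollary}
The set of degrees of normal subgroup growth of \T-groups is
$$\{1\}\cup\{\alpha\in\Q\mid\alpha\geq2\}.$$
Each of these numbers is attained by a group on at most two generators.
\end{corollary}

The problem of understanding the invariants $\al(G)$ and $b(G)$, and the values they take, is discussed in \cite{ICM} and \cite[Section~1]{Sulca}. What was known points towards scarcity. Only finitely many degrees occur for each Hirsch length \cite[Proposition~1.1]{ICM}. It follows that groups of bounded nilpotency class yield only finitely many degrees below any given bound. If all subgroups are counted, rather than the normal ones, the degree is at least a sixth of the Hirsch length \cite[Theorem~5.6.6]{LS}, and the whole set of degrees is discrete.

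Exact values of $\al(G)$ have mostly come from explicit formulae. Voll~\cite{Voll} computed local factors in class $2$ by enumerating vertices of Bruhat-Tits buildings, and later found the degrees of the free nilpotent groups of class $2$~\cite{Vollfree}. Paajanen~\cite{Paajanen} gave general bounds in class $2$, Rossmann~\cite{Rossmann} treated groups of maximal class, and many further examples are listed in~\cite{dSW}. We know of no earlier result showing that the set of degrees has even one accumulation point.

The groups that we construct also give information about the second invariant.

\begin{theorem}\label{poles}
Let $\alpha>d\geq2$ and $b\geq1$ be integers. There is a $d$-generated \T-group $G$, with $G/G'$ of torsion-free rank $d$, such that $\al(G)=\alpha$ and $b(G)\geq b$.
\end{theorem}

We do not determine all possible pairs $(\al(G),b(G))$. Nor do we compute the zeta functions of our groups. Local factors of two-generator groups of large class can depend on the prime in a complicated way~\cite{dSL}. Instead we identify a dominant family of normal subgroups and prove that no other family is larger.

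The construction starts from a Lie ring of maximal class $n$. We attach $m$ central elements to the far end of its lower central series, where $m$ is of the order of $\sqrt n$. An ideal can take advantage of these elements only if its index is at least about $p^n$. In return it moves in a Grassmannian whose dimension is of the order of $m^2$. The ratio $m^2/n$ thus controls the degree. A few more central elements, attached near the top, provide the fine adjustment needed to reach a given rational number exactly. The cocycles that we use are those of Vergne~\cite{Vergne}, and the resulting Lie rings are analogues of P.~Hall's central extensions of $\Z\wr\Z$~\cite{Hall}.

Section~\ref{sec2} reduces the enumeration of ideals to that of lattices in abelian sections. Section~\ref{sec3} contains two estimates for ideals of $\Zp[[X]]$. Theorems~\ref{main} and~\ref{poles} are proved in Section~\ref{sec4}, which ends with an example.

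\section{Ideals and lattices in abelian sections}\label{sec2}

We write $\ell(A)$ for the composition length of a finite $\Zp$-module $A$, and $x_+$ for $\max(x,0)$. The symbol $[\mathcal P]$ stands for $1$ if the statement $\mathcal P$ holds, and for $0$ otherwise. The letter $C$ denotes absolute constants, not always the same.

\subsection{From groups to Lie rings}

Let $\LL$ be a nilpotent Lie ring, additively free of finite rank. Write $a_{p^e}(\LL)$ for the number of ideals of index $p^e$ in $L:=\LL\otimes\Zp$, and put $\z_{\LL,p}(s)=\sum_ea_{p^e}(\LL)p^{-es}$. We use two known facts. The first is \cite[Theorem~4.1]{GSS}. The second is proved in~\cite{dSG}; see also \cite[Sections~2 and~3]{Sulca}.

\begin{proposition}\label{known}
Let $G$ be a \T-group with Malcev Lie algebra $\LL\otimes\Q$.
\begin{enumerate}
\item[(i)] We have $\z_{G,p}(s)=\z_{\LL,p}(s)$ for almost all primes $p$.
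\item[(ii)] Each $\z_{G,p}(s)$ has abscissa of convergence strictly less than $\al(G)$.
\end{enumerate}
\end{proposition}

So $\al(G)$ and $b(G)$ can be read off from $\prod_{p\geq p_0}\z_{\LL,p}(s)$, for any sufficiently large $p_0$.

In \cite[Lemma~6.1]{GSS} and in~\cite{Voll} ideals are sorted by their intersection with a central ideal. We sort them by their image modulo a central ideal.

\begin{observation}\label{obs}
Let $Z$ be a central ideal of $L$, and let $\tL\supseteq Z$ be an ideal. Every ideal $\Lambda$ with $\Lambda+Z=\tL$ satisfies $[\tL,L]\subseteq\Lambda\subseteq\tL$. Conversely, every submodule between $[\tL,L]$ and $\tL$ is an ideal.
\end{observation}

We are thus led to count submodules of the abelian section $\tL/[\tL,L]$.

\subsection{Counting submodules}

The \emph{shape} of a finitely generated $\Zp$-module $A$ is the non-increasing sequence
$$\mu_j(A)=\dim_{\Fp}p^{j-1}A/p^jA,\qquad j\geq1.$$
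For finite $A$ it is the partition conjugate to the elementary divisor type. We write $|\nu|$ for the sum of the parts of a partition $\nu$. The next lemma follows at once from Birkhoff's formula~\cite{Birkhoff} and from the formula for Hall polynomials with one cyclic argument \cite[Chapter~II, Section~4]{Macdonald}.

\begin{lemma}\label{birkhoff}
Let $A$ have shape $\mu$, and let $\nu$ be a partition.
\begin{enumerate}
\item[(i)] If $\nu_j\leq\mu_j$ for all $j$, then the number of submodules $A'$ such that $A/A'$ has shape $\nu$ lies between $p^{\sum\nu_j(\mu_j-\nu_j)}$ and $4^{|\nu|}p^{\sum\nu_j(\mu_j-\nu_j)}$. Otherwise it is zero.
\item[(ii)] If $A$ is finite, the number of \emph{cyclic} such $A'$ is at most $2p^{\sum\binom{\mu_j}2-\sum\binom{\nu_j}2}$. It is zero unless $\mu_j-\nu_j\in\{0,1\}$ for all $j$.
\end{enumerate}
\end{lemma}

From now on we fix an integer $d\geq2$ and a rational number $\alpha>d$. Put
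$$r=\lceil\alpha\rceil,\qquad\eta=r-\alpha\in[0,1),\qquad\phi(\mu)=\max_{\nu\in\Z_{\geq0}}\nu(\mu-\nu-\alpha).$$
The function $\phi$ on $\Z$ is convex and non-decreasing, and it vanishes for $\mu\leq r$. For $i\geq0$ we have
\begin{equation}\label{increments}
\begin{aligned}
\phi(r+2i+1)-\phi(r+2i)&=i+\eta,\\
\phi(r+2i+2)-\phi(r+2i+1)&=i+1.
\end{aligned}
\end{equation}

\begin{lemma}\label{filtration}
Suppose that $A$ has a filtration whose factors are quotients of modules $A_1,\dots,A_k$, and that $\mu_j\geq\sum_i\mu_j(A_i)$ for all $j$. Then $A$ has at most $8^ep^{\alpha e+\sum_j\phi(\mu_j)}$ submodules of index $p^e$.
\end{lemma}

\begin{proof}
For all $i$ we have $\ell(A/p^iA)\leq\mu_1+\dots+\mu_i$. Partial summation gives $\sum\nu_j\mu_j(A)\leq\sum\nu_j\mu_j$ for every partition $\nu$. Now apply Lemma~\ref{birkhoff}(i) to each of the at most $2^e$ partitions of $e$.
\end{proof}

\section{Ideals of $\Zp[[X]]$}\label{sec3}

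Let $B=\Zp[[X]]$. The ideals of $B$ and of its analogue $k[[x,y]]$ have been studied for a long time; see for instance \cite{ES,Segal}. We need to count them while keeping track of their coinvariants.

For an ideal $J$ of finite index in $B$ put
$$T(J)=(J:X)/J,$$
the kernel of $X$ on $B/J$. Multiplication by $X$ identifies $T(J)$ with the torsion submodule $(J\cap XB)/XJ$ of $J/XJ$. Hence
\begin{equation}\label{coinv}
J/XJ\cong\Zp\oplus T(J),\qquad\ell(T(J))=\ell(B/(J+XB)).
\end{equation}
If $T(J)$ has shape $\gamma$, we define the \emph{excess} of $J$ to be
$$\ex(J)=\ell(B/J)-\sum_j\binom{\gamma_j+1}2.$$
For $s\geq0$ let $a_s=a_s(J)$ be the least integer $a$ such that $J$ contains an element congruent to $p^aX^s$ modulo $p^{a+1}B$. The sequence $(a_s)$ is non-increasing. Its sum is $\ell(B/J)$, as one sees by passing to the graded module associated with the $p$-adic filtration.

\begin{proposition}\label{ideals}
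Let $J$ and $\gamma$ be as above.
\begin{enumerate}
\item[(i)] The numbers $a_s-\sum_j(\gamma_j-s)_+$, $s\geq0$, are non-negative and have sum $\ex(J)$. For every integer $g\geq0$,
$$\ell(X^g(B/J))\leq\ex(J)+\sum_j(\gamma_j-g)_+^2.$$
\item[(ii)] The number of ideals of index $p^e$ with given $\gamma$ is at most $C^ep^{\ex(J)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $J\neq B$. By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eisenbud}, $J$ has a presentation matrix of size $(k+1)\times k$ whose maximal minors generate $J$. Modulo $X$ this matrix presents $\Zp\oplus T(J)$. After constant row and column operations it is therefore congruent modulo $X$ to a matrix with diagonal entries $p^{\lambda_1},\dots,p^{\lambda_k}$ and no other non-zero entries. Here $\lambda_1\geq\dots\geq\lambda_k\geq0$ is the partition conjugate to $\gamma$. Expanding the minors gives
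$$J\subseteq J_\gamma:=\sum_{s\geq0}p^{a_s^0}X^sB,\qquad a_s^0=\sum_{i>s}\lambda_i=\sum_j(\gamma_j-s)_+.$$
Thus $a_s\geq a^0_s$. Since $\ell(B/J_\gamma)=\sum_sa_s^0=\sum_j\binom{\gamma_j+1}2$, we have $\ell(J_\gamma/J)=\ex(J)$. Finally,
$$\ell(X^g(B/J))\leq\ell(J_\gamma/J)+\sum_{s\geq g}a_s^0\leq\ex(J)+\sum_j(\gamma_j-g)_+^2.$$

(ii) Put $J_0=J$ and $J_{i+1}=(J_i:X)$. This chain reaches $B$. Let $\gamma^i$ be the shape of $T(J_i)=J_{i+1}/J_i$. Then $\sum_i|\gamma^i|=e$, so there are at most $C^e$ possible sequences $(\gamma^i)$. Fix one of them.

As $J_i\cap XB=XJ_{i+1}$, the module $J_i/XJ_{i+1}$ embeds in $\Zp$. It is therefore a cyclic submodule of
$$J_{i+1}/XJ_{i+1}\cong\Zp\oplus T(J_{i+1}),$$
and the quotient has shape $\gamma^i$. Apply Lemma~\ref{birkhoff}(ii) modulo a large power of $p$. Given $J_{i+1}$, it leaves at most $2p^{D_i}$ choices for $J_i$, where
$$D_i=\sum_j\binom{\gamma^{i+1}_j+1}2-\sum_j\binom{\gamma^i_j}2.$$
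The sum of the $D_i$ telescopes to $e-|\gamma|-\sum_j\binom{\gamma_j}2=\ex(J)$.
\end{proof}

\begin{lemma}\label{gluing}
Let $P$ be a submodule of $B/(p^h,X^n)$ with $p^{h_1}P=0$, and let $N$ be a finite cyclic $B$-module. For all integers $t\geq1$ and $g\geq0$,
$$\ell(\Hom_B(P,N))\leq t\,\ell(P)+h_1g+t^{-1}\ell(X^gN).$$
\end{lemma}

\begin{proof}
Write $H(P,N)$ for the left-hand side. The kernel of $p$ on $p^iP$ embeds in $\Fp[X]/(X^n)$, so it is cyclic. The kernel of $p$ on a finite module $N'$ has length $\ell(N'/pN')$. Hence
\begin{equation}\label{step1}
H(p^iP,N')\leq H(p^{i+1}P,N')+\ell(N'/pN').
\end{equation}
If $N'$ is cyclic, then $N'/pN'$ is of the form $\Fp[X]/(X^k)$, which is self-dual. Hence
\begin{equation}\label{step2}
H(p^iP,N')\leq H(p^iP,pN')+\ell(p^iP/p^{i+1}P).
\end{equation}

Applying (\ref{step1}) $h_1$ times gives $H(P,N/X^gN)\leq h_1g$. Next let $N'=X^gN$, which is cyclic, and put $n_j=\ell(p^jN'/p^{j+1}N')$. Using (\ref{step2}) $t$ times and then (\ref{step1}) once, we get
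$$H(p^iP,p^{ti}N')\leq H(p^{i+1}P,p^{t(i+1)}N')+t\,\ell(p^iP/p^{i+1}P)+n_{t(i+1)}.$$
Sum over $i\geq0$. As $(n_j)$ is non-increasing, we obtain $H(P,N')\leq t\,\ell(P)+\ell(N')/t$. The lemma follows because $H(P,N)\leq H(P,N')+H(P,N/N')$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{poles}}\label{sec4}

We saw in the introduction that (i) implies (ii) in Theorem~\ref{main}, and that $\Z^d$ realises the value $d$. It remains to realise our fixed rational number $\alpha>d$. Note that $\alpha>2$.

\subsection{The Lie rings}

Let $n$ be even, and let $S$ be a set of odd positive integers less than $n$. Let $\LL(n,S)$ have the $\Z$-basis $x,e_0,\dots,e_n,z_s$ ($s\in S$), with brackets
$$[x,e_i]=e_{i+1}\quad(0\leq i<n),\qquad[e_i,e_j]=(-1)^iz_{i+j}\quad(i+j\in S).$$
Brackets of basis elements not determined by these rules and antisymmetry are zero. The second rule is alternating because $i+j$ is odd. The Jacobi identity reduces to $[e_{i+1},e_j]+[e_i,e_{j+1}]=0$, with $e_{n+1}=0$, and this holds. So $\LL(n,S)$ is a nilpotent Lie ring. It is generated by $x$ and $y:=e_0$. We set
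$$\LL=\LL(n,S)\oplus\Z^{d-2}.$$
The exponentials of the $d$ generators of $\LL$ generate a centre-by-metabelian \T-group $G$. Its Malcev Lie algebra is $\LL\otimes\Q$, and $G/G'$ has torsion-free rank~$d$.

Put $\rho=2(r-d)+3\geq5$. We take $S=S_1\cup S_2$, where
$$S_1=\{3,5,\dots,\rho\}\cup\{\sigma\},\qquad S_2=\{n-2m+1,n-2m+3,\dots,n-1\}.$$
Thus $d+|S_1|=r+2$ and $|S_2|=m$. We write
$$M=m+r+3.$$
The parameters $m$, $n$ and $\sigma$ will be chosen in Lemma~\ref{tuning}. Fix an odd number $\sigma_0>\rho$, and let $u$ be the numerator of $\alpha$. The number $\sigma$ will be odd, with $\sigma_0\leq\sigma<\sigma_0+2u$. Constants implied by the $O$-notation depend only on $d$, $\alpha$ and $\sigma_0$.

For integers $\gamma,N\geq0$ define
\begin{align*}
\psi(\gamma)&=\eta(\gamma-\rho)_++(\gamma-\sigma)_+,\\
\chi(\gamma)&=\alpha\binom{\gamma+1}2+\alpha\gamma-\psi(\gamma),\\
\Psi(N)&=\max_{\gamma\geq0}\,\big(\phi(N+\gamma)-\chi(\gamma)\big).
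\end{align*}
We have $\phi(\mu)=\frac14(\mu-\alpha)^2+O(1)$ for $\mu\geq0$, and $\psi(\gamma)=(1+\eta)\gamma+O(1)$. Completing the square gives
\begin{equation}\label{square}
\phi(N+\gamma)-\chi(\gamma)=q(N)-\omega\,(\gamma-\bar\gamma(N))^2+O(1).
\end{equation}
Here $\omega=(2\alpha-1)/4>3/4$, and $\bar\gamma$ and $q$ are polynomials of the form
$$\bar\gamma(N)=\frac N{2\alpha-1}+c_1,\qquad q(N)=\kappa N^2+c_2N+c_3,\qquad\kappa=\frac{\alpha}{2(2\alpha-1)},$$
with $c_1,c_2,c_3=O(1)$. In particular $\Psi(N)=q(N)+O(1)$.

\begin{lemma}\label{tuning}
There are arbitrarily large $M$ for which one can choose $\sigma$, an integer $g>\sigma$ with $g=O(M)$, and an even integer $n$ such that
\begin{equation}\label{critical}
\boxed{\Psi(M)=\phi(M+g)-\chi(g)=\alpha(n+1)-1.}
\end{equation}
\end{lemma}

\begin{proof}
The second differences of $\phi$ and of $\psi$ are at most $1$, and $\alpha>2$. So $\phi(M+\gamma)-\chi(\gamma)$ is a concave function of $\gamma$. For $\gamma>\sigma$ we have
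$$\chi(\gamma)-\chi(\gamma-1)=\alpha(\gamma+2)-r-1.$$
Choose $g$ large such that $k:=\alpha(g+2)-r-1$ is an integer. Consider the four values $M=r+2k-g+i$, $0\leq i\leq3$. By (\ref{increments}), each of them satisfies
\begin{align*}
\phi(M+g)-\phi(M+g-1)&\geq k=\chi(g)-\chi(g-1),\\
\phi(M+g+1)-\phi(M+g)&\leq k+2<\chi(g+1)-\chi(g).
\end{align*}
Hence $\Psi(M)=\phi(M+g)-\chi(g)$ for these $M$, whichever $\sigma$ we take.

The values of $\Psi$ lie in the cyclic group $\Gamma=\Z+\alpha\Z$. Take $\sigma=\sigma_0$ for the moment. The successive differences of our four values of $\Psi$ are $k+\eta$, $k+1$ and $k+1+\eta$, and these generate $\Gamma$. So the four values meet both classes of $\Gamma/2\Gamma$. Pick $M$ among the four such that
$$\Psi(M)+1-\alpha\in2\Gamma=2\Z+2\alpha\Z.$$
Replacing $\sigma_0$ by $\sigma_0+2i$ lowers $\Psi(M)$ by $2i$. As $u\in\alpha\Z$, some $i$ with $0\leq i<u$ makes $\Psi(M)+1-\alpha$ an even multiple of $\alpha$.
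\end{proof}

We fix parameters as in Lemma~\ref{tuning}, with $M$ sufficiently large. By (\ref{square}) and (\ref{critical}), $n$ is of the order of $M^2$. We may therefore assume that $n>4m+g$. In particular, all elements of $S_2$ exceed $g$.

For a prime $p$ put $L=\LL\otimes\Zp$. Let $Z_S$ be the span of the $z_s$, and let $U=\Zp^{d-2}$ be the abelian direct factor. Then $Z=\Zp e_n\oplus Z_S\oplus U$ is a central ideal. We identify $e_i$ with $X^i$, so that
$$\overline L:=L/Z=\Zp x\oplus V,\qquad V=B/X^nB,$$
and $x$ acts on $V$ as multiplication by $X$. For $f=\sum f_ie_i$ we put
$$\pi(f)=[y,f]=\sum_{s\in S}f_sz_s.$$

\subsection{The dominant family}

\begin{proposition}\label{lower}
There is an $e\geq1$ such that $a_{p^e}(\LL)\geq p^{\alpha e-1}$ for all primes $p$. If $\alpha$ is an integer, there are at least $\sigma-\rho+1$ such values of $e$.
\end{proposition}

\begin{proof}
Consider the ideal
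$$\tL=\big\langle p^{g+1}x,\ p^{1+(g-i)_+}e_i\ (0\leq i<n)\big\rangle+Z.$$
It has colength $n+1+g+\binom{g+1}2$. Bracketing with $x$ and $y$, we find
$$[\tL,L]=\big\langle p^{1+(g-i+1)_+}e_i\ (1\leq i\leq n),\ p^{1+(g-s)_+}z_s\ (s\in S)\big\rangle.$$
Hence
$$\tL/[\tL,L]\cong\Zp^d\oplus(\Z/p)^{g+1}\oplus\bigoplus_{s\in S}\Z/p^{1+(g-s)_+}.$$
The shape of this module begins with $M+g$. This is followed by $g-\sigma$ terms equal to $r+2$, and then by $\sigma-\rho$ terms equal to $r+1$.

Let $\nu_1\geq1$ attain the maximum in the definition of $\phi(M+g)$. Let $\nu$ consist of $\nu_1$ followed by $g-\rho$ ones. By Observation~\ref{obs} and Lemma~\ref{birkhoff}(i), we obtain at least $p^D$ ideals of index $p^e$, where $D$ and $e$ do not depend on $p$ and
\begin{align*}
D-\alpha e&=\phi(M+g)+(g-\sigma)(1+\eta)+(\sigma-\rho)\eta-\alpha\Big(n+1+g+\tbinom{g+1}2\Big)\\
&=\phi(M+g)-\chi(g)-\alpha(n+1)=-1.
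\end{align*}
If $\eta=0$, we may omit any number up to $\sigma-\rho$ of the final ones in $\nu$ without changing $D-\alpha e$.
\end{proof}

Most of the remaining work goes into the matching upper bound.

\begin{proposition}\label{upper}
For all primes $p$ and all $e\geq1$ we have $a_{p^e}(\LL)\leq C^ep^{\alpha e-1}$.
\end{proposition}

An ideal $\Lambda$ with $\Lambda+Z=L$ contains $[L,L]$. By Lemma~\ref{birkhoff}(i) there are at most $8^ep^{(d-1)e}$ such ideals of index $p^e$, and $(d-1)e\leq\alpha e-1$. So we need only count the ideals whose image $\bL$ in $\overline L$ is proper.

\subsection{Decomposing an ideal of $\overline L$}\label{decomp}

Let $\bL$ be a proper ideal of finite index in $\overline L$. For $j\geq1$ let $F_j$ be the reduction modulo $p$ of $\{w\in\overline L\mid p^{j-1}w\in\bL\}$. The $F_j$ form an ascending chain of ideals of $\overline L/p\overline L$. Every ideal of this Lie algebra either contains $\langle e_1,\dots,e_{n-1}\rangle$ or is of the form $\langle e_i,\dots,e_{n-1}\rangle$ with $2\leq i\leq n$.

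Let $h\geq0$ be the number of $j$ with $\dim F_j\leq2m$. We cut $\bL$ at $p^h\overline L$ into the two pieces
$$P=(\bL+p^h\overline L)/p^h\overline L,\qquad\Lambda^\circ=\{w\in\overline L\mid p^hw\in\bL\}.$$
For the family of Proposition~\ref{lower} we have $h=1$ and $P=0$.

\medskip\noindent\textbf{The piece $P$.} For $j\leq h$ put $\delta_j=\dim F_j$, so that $F_j=\langle e_{n-\delta_j},\dots,e_{n-1}\rangle$. Then $\delta:=\ell(P)=\sum_{j\leq h}\delta_j$. Moreover $p^{h_1}P=0$, where $h_1$ is the number of non-zero $\delta_j$.

Suppose that $ax+f\in P$, with $f\in V/p^hV$. Bracketing with $y$ gives $ae_1\in P$. Since $e_1\notin F_h$, this forces $a\equiv0\bmod p^h$. So $P$ is a $B$-submodule of $V/p^hV=B/(p^h,X^n)$.

The kernel of $X$ on $P$ is generated by $p^{h-h'}e_{n-1}$ for some $h'$ with $0\leq h'\leq h$. Let $\gamma'$ be the shape of $P/XP$. The module $B/(p^h,X^n)$ is self-dual, so the dual of $P$ is of the form $B/J'$. Also $T(J')$ is dual to $P/XP$. Proposition~\ref{ideals} therefore gives
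\begin{equation}\label{gammaprime}
|\gamma'|=h'\leq\delta,\qquad\sum_j(\gamma'_j)^2\leq2\delta.
\end{equation}
It also shows that there are at most $C^\delta p^\delta$ modules $P$ for given $h$ and $\delta$.

\medskip\noindent\textbf{The piece $\Lambda^\circ$.} Write $\Lambda^\circ\cap V=J/X^nB$, where $J$ is an ideal of $B$, and
$$\Lambda^\circ=(\Lambda^\circ\cap V)\oplus\Zp(p^cx+v),\qquad v\in V.$$
Let $\gamma$ be the shape of $T=T(J)$, and write $a_s=a_s(J)$. The reduction $F_{h+1}$ of $\Lambda^\circ$ has dimension greater than $2m$. Hence it contains $e_{s-1}$ for every $s\in S_2$. Since $[x,\Lambda^\circ]\subseteq V$, it follows that
\begin{equation}\label{late}
a_s=0\qquad(s\in S_2).
\end{equation}

Bracketing $p^cx+v$ with $x$ and with $y$ shows that $Xv$ and $p^cX$ lie in $J$. So $v$ and $p^c$ define elements of $T$. Let $\gamma^\circ$ be the shape of $T/\langle v,p^c\rangle$, and put $\varepsilon_j=\gamma_j-\gamma_j^\circ$. By Lemma~\ref{birkhoff}(ii), $\varepsilon_j\in\{0,1,2\}$.

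The element $p^c$ of $T$ is killed by $p^{\sum\varepsilon_j}$. Thus $p^{c+\sum\varepsilon_j}\in J$, and (\ref{coinv}) yields
\begin{equation}\label{cbound}
c\geq|\gamma|-\sum_j\varepsilon_j=|\gamma^\circ|.
\end{equation}

If $T/\langle v\rangle$ has shape $\gamma''$, then $\gamma_j^\circ\leq\gamma_j''\leq\gamma_j$. The cyclic group $\langle v\rangle$ has at most $p^{|\gamma|-|\gamma''|}$ generators. By Lemma~\ref{birkhoff}(ii), the number of $v\in T$ giving a fixed $\gamma''$ is at most $2p^{\sum[\gamma_j''<\gamma_j]\gamma_j}$. So for given $J$, $c$ and $\gamma^\circ$ there are at most $C^{|\gamma|}p^{\sum[\varepsilon_j>0]\gamma_j}$ choices for $v$ modulo $J$.

\medskip\noindent\textbf{Reassembling $\bL$.} The colength of $\bL$ is
\begin{equation}\label{colength}
\bar e=h(n+1)-\delta+c+\ex(J)+\sum_j\binom{\gamma_j+1}2.
\end{equation}
Two ideals with the same $h$, $P$ and $\Lambda^\circ$ differ by a $B$-homomorphism from $P$ to
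$$p^h\overline L/p^h\Lambda^\circ\cong\overline L/\Lambda^\circ,$$
where $X$ acts as $x$. This module is an extension of a cyclic $\Zp$-module by $B/J$. So the number of such ideals is at most $p^\delta\,|\Hom_B(P,B/J)|$. We estimate this by Lemma~\ref{gluing} and Proposition~\ref{ideals}(i), with the parameters
$$t=\max\{8,\lceil(\alpha-2)^{-1}\rceil\},\qquad g_0=\lceil\bar\gamma(M)+\sqrt M\,\rceil.$$

Call $(h,(\delta_j),h',\gamma',(a_s),\gamma,c,\gamma^\circ)$ the \emph{type} of $\bL$. Since $n>4m$, we have $\delta\leq\bar e$. Thus a type consists of boundedly many integers at most $\bar e$ and partitions of such integers. In particular there are at most $C^e$ types with $\bar e\leq e$. Multiplying the numbers of choices for $J$, for $v$, for $P$ and for the homomorphism, we obtain

\begin{lemma}\label{number}
There are at most $C^{\bar e}p^D$ ideals $\bL$ of a given type, where
$$D=(1+t^{-1})\ex(J)+(t+2)\delta+h_1g_0+\sum_j\Big([\varepsilon_j>0]\gamma_j+t^{-1}(\gamma_j-g_0)_+^2\Big).$$
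\end{lemma}

\subsection{The abelian section}

Let $\tL$ be the preimage of $\bL$ in $L$. For $j\leq h$ put
$$\lambda_j=\lceil\delta_j/2\rceil,\qquad\theta'_j=\gamma_j'-[j>h-h'],\qquad\theta_j=\theta_j'-\lambda_j.$$
For $j>h$ let $y_j$ be the number of $s\in S_1$ with $h+a_s\geq j$.

\begin{lemma}\label{section}
The module $A=\tL/[\tL,L]$ satisfies the hypothesis of Lemma~\ref{filtration} with
$$\mu_j=\begin{cases}M+\theta_j+\gamma_j^\circ&\text{if }j\leq h,\\ d+y_j+\gamma_j^\circ&\text{if }j>h.\end{cases}$$
\end{lemma}

\begin{proof}
For $s\in S$ choose $f_s\in J$ congruent to $p^{a_s}X^s$ modulo $p^{a_s+1}$. Then $\pi(f_s)=p^{a_s}z_s'$ with $z_s'\equiv z_s\bmod p$. The $z_s'$ form a basis of $Z_S$, and $p^{h+a_s}z_s'\in[\tL,L]$. Put $Y=U\oplus\langle z'_s\mid s\in S_1\rangle$. We filter $A$ by the images of
$$Y\ \subseteq\ Y+(\tL\cap p^hL)\ \subseteq\ Z+(\tL\cap p^hL)\ \subseteq\ \tL.$$

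The first factor is a quotient of
$$A_1=\Zp^{d-2}\oplus\bigoplus_{s\in S_1}\Z/p^{h+a_s}.$$

For the second factor, note that $\tL\cap p^hL=p^h\tL^\circ$, where $\tL^\circ$ is the preimage of $\Lambda^\circ$ in $L$. By (\ref{late}) we have $p^h(Z_S+U)\subseteq Y+[\tL,L]$. So this factor is a quotient of
$$\tL^\circ/([\tL^\circ,L]+Z_S+U)\cong\Zp\oplus J/(XJ+\Zp Xv+\Zp p^cX).$$
By (\ref{coinv}) the right-hand side is isomorphic to $A_2=\Zp^2\oplus T/\langle v,p^c\rangle$.

The third factor is a quotient of $Z/(Y+p^hZ)$. Bracketing lifts of elements of $P$ with $y$ shows that $\pi(P)$ maps to zero in it. Bracketing a lift of $p^{h-h'}e_{n-1}$ with $x$ shows that $p^{h-h'}e_n$ maps to zero too. So it is a quotient of
$$A_3=\Z/p^{h-h'}\oplus(Z_S+U)/(Y+p^hZ_S+\pi(P)).$$
For $j\leq h$ the space $F_j$ contains $e_s$ for $\lambda_j$ values $s\in S_2$. For each of them, $\pi(P)$ contains an element congruent to $p^{j-1}z_s$ modulo $p^j$. Hence $\mu_j(A_3)\leq[j\leq h-h']+m-\lambda_j$ for $j\leq h$, while $\mu_j(A_3)=0$ for $j>h$.

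The fourth factor is a quotient of $A_4=P/XP$, which is killed by $p^h$. Adding the four shapes and using $d+|S_1|+m+1=M$ gives the result.
\end{proof}

By Observation~\ref{obs} and Lemmas~\ref{filtration}, \ref{number} and~\ref{section}, the number of ideals of index $p^e$ in $L$ whose image has a given type is at most $C^ep^{\alpha e+E}$, where
\begin{equation}\label{weight}
\boxed{E=D-\alpha\bar e+\sum_{j\geq1}\phi(\mu_j).}
\end{equation}
To prove Proposition~\ref{upper} it suffices to show that $E\leq-1$ for every type.

\subsection{Bounding the weight}

We first write $E$ as a sum over the levels $j$. Recall that $\phi(r+2)=1+\eta$, that $\phi(r+1)=\eta$, and that $\phi(\mu)=0$ for $\mu\leq r$. Together with Proposition~\ref{ideals}(i) this gives
\begin{equation}\label{bonus}
\sum_{j>h}\phi(d+y_j)=\eta a_\rho+a_\sigma\leq\ex(J)+\sum_j\psi(\gamma_j).
\end{equation}
For integers $\gamma\geq0$ and $0\leq\varepsilon\leq\min(2,\gamma)$ define
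$$f(\gamma,\varepsilon)=-\chi(\gamma)+\alpha\varepsilon+[\varepsilon>0]\gamma+t^{-1}(\gamma-g_0)_+^2.$$
Substitute (\ref{colength}), (\ref{bonus}) and the value of $D$ into (\ref{weight}). The coefficient of $\ex(J)$ is $2+t^{-1}-\alpha\leq0$. Hence
\begin{equation}\label{levels}
E\leq-\alpha h(n+1)-\alpha(c-|\gamma^\circ|)+h_1g_0+O(\delta)+\sum_{j\geq1}E_j,
\end{equation}
where
$$E_j=\begin{cases}\phi(M+\theta_j+\gamma_j-\varepsilon_j)+f(\gamma_j,\varepsilon_j)&\text{if }j\leq h,\\
\phi(d+y_j+\gamma_j-\varepsilon_j)-\phi(d+y_j)+f(\gamma_j,\varepsilon_j)&\text{if }j>h.\end{cases}$$

\begin{lemma}\label{levelbound}
Let $M$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $j\leq h$, then $E_j\leq\Psi(M)+2\kappa M\theta_j+\kappa\theta_j^2+(\theta_j)_+^2+O(|\theta_j|)$. In particular $E_j\leq\Psi(M)$ if $\theta_j=0$.
\item[(ii)] If $j>h$, then $E_j\leq-\min(\gamma_j,1)$.
\end{enumerate}
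\end{lemma}

\begin{proof}
We drop the index $j$ from $\gamma_j$, $\varepsilon_j$ and $\theta_j$.

(i) Put $N=M+\theta$ and $\Delta=\gamma-\bar\gamma(N)$. As $\theta\geq-m-1$, we have $N\geq r+2$. If $\varepsilon=0$, then (\ref{square}) gives
$$\phi(N+\gamma)-\chi(\gamma)\leq q(N)-\tfrac12\Delta^2+O(1).$$
If $\varepsilon>0$, we apply (\ref{square}) with $N-\varepsilon$ in place of $N$ and get
\begin{align*}
\phi(N-\varepsilon+\gamma)-\chi(\gamma)+\alpha\varepsilon+\gamma&\leq q(N)-2\kappa N+\bar\gamma(N)-\tfrac12\Delta^2+O(1)\\
&\leq q(N)-\tfrac13N-\tfrac12\Delta^2+O(1).
\end{align*}
The last step uses $(\alpha-1)/(2\alpha-1)>1/3$. Further, $(\gamma-g_0)_+\leq|\Delta|+\theta_+$ and $t\geq8$. So in both cases
\begin{equation}\label{both}
E_j\leq q(N)-\tfrac14\Delta^2-\tfrac13[\varepsilon>0]N+\theta_+^2+O(1).
\end{equation}
Since $q(N)=\Psi(M)+2\kappa M\theta+\kappa\theta^2+O(1+|\theta|)$, this proves (i) for $\theta\neq0$.

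Now let $\theta=0$. If $\varepsilon>0$ or $\gamma>g_0$, then (\ref{both}) gives $E_j\leq\Psi(M)-M/4+O(1)$, which is at most $\Psi(M)$. Otherwise $E_j=\phi(M+\gamma)-\chi(\gamma)\leq\Psi(M)$.

(ii) If $\gamma=0$, then $E_j=0$. Let $\gamma\geq1$ and put $k=\gamma-\varepsilon$. We have $d+y_j\leq r+2$. So the convexity of $\phi$ and (\ref{increments}) give
$$\phi(d+y_j+k)-\phi(d+y_j)\leq\sum_{i=1}^k\frac{i+3}2\leq\alpha k+\frac{\gamma(\gamma-1)}4.$$
Also $-\alpha\binom{\gamma+1}2+\gamma\leq-\gamma^2$. Hence
$$E_j\leq\frac{\gamma(\gamma-1)}4-\gamma^2+\psi(\gamma)+\frac{(\gamma-g_0)_+^2}8.$$
For $\gamma=1$ the right-hand side is $-1$. For $\gamma\geq2$ we use $\psi(\gamma)\leq2(\gamma-5)_+\leq\gamma^2/10$, and find that it is at most $-\gamma^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Put $\lambda=\sum_{j\leq h}\lambda_j$. Then $h_1\leq\lambda$ and $\delta\leq2\lambda$. By (\ref{gammaprime}),
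$$\sum_{j\leq h}\theta'_j=0,\qquad\sum_{j\leq h}(\theta'_j)^2\leq3\delta.$$
Since $\theta'_j\geq-1$ and $0\leq\lambda_j\leq m<M$, we also have
$$\theta_j^2\leq(\theta_j')^2+2\lambda_j+M\lambda_j,\qquad(\theta_j)_+\leq|\theta'_j|.$$
Summing Lemma~\ref{levelbound}(i) over $j\leq h$ therefore gives
$$\sum_{j\leq h}E_j\leq h\Psi(M)-\kappa M\lambda+O(\lambda).$$
On the other hand,
$$g_0-\kappa M=-\Big(\frac\alpha2-1\Big)\frac M{2\alpha-1}+O(\sqrt M).$$
As $\alpha>2$ and $M$ is large, the term $-\kappa M\lambda$ absorbs $h_1g_0$ and all the terms $O(\delta)$ and $O(\lambda)$. Now (\ref{levels}), (\ref{critical}) and Lemma~\ref{levelbound}(ii) yield
$$E\leq-h-\alpha(c-|\gamma^\circ|)-\#\{j>h\mid\gamma_j>0\}.$$

By (\ref{cbound}) none of the three terms is positive. If $h\geq1$, or if $h=0$ and $\gamma\neq0$, then $E\leq-1$. If $h=0$ and $\gamma=0$, then $J=B$ by (\ref{coinv}). In that case $c\geq1$, because $\bL$ is proper, and again $E\leq-1$.
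\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s>\alpha$ be real. For all primes with $p^{s-\alpha}\geq2C$, Proposition~\ref{upper} gives
$$\z_{\LL,p}(s)\leq1+2Cp^{-1-(s-\alpha)}.$$
So the Euler product over all large primes converges at $s$. By Proposition~\ref{lower} we have $\z_{\LL,p}(\alpha)\geq1+p^{-1}$, so it diverges at $\alpha$. Proposition~\ref{known} now shows that $\al(G)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poles}]
Let $\alpha$ be an integer, and carry out the construction with $\sigma_0\geq\rho+b$. By Proposition~\ref{lower} there are distinct positive integers $k_1,\dots,k_b$ such that
$$\z_{\LL,p}(s)\geq1+\sum_{i=1}^bp^{-1-k_i(s-\alpha)}$$
for all primes $p$ and all real $s>\alpha$. As $s$ decreases to $\alpha$, the product of the right-hand sides over all large primes is bounded below by a positive multiple of $(s-\alpha)^{-b}$. Hence $b(G)\geq b$.
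\end{proof}

\begin{remark}
The set $S_1$ is there for an arithmetic reason. Without it, the family in Proposition~\ref{lower} would have dimension $k(k+r)$ or $k(k+r-1)$ for some integer $k$. This dimension has to be congruent to $-1$ modulo the numerator of $\alpha$. For $\alpha=7/2$, for instance, neither congruence has a solution.
\end{remark}

\begin{example}
Let $d=2$ and $\alpha=5/2$, so that $r=3$ and $\rho=5$. For a positive integer $i$ take
$$\sigma=9,\qquad g=10i,\qquad m=40i,\qquad n=200i^2+26i-4.$$
These parameters satisfy (\ref{critical}). The family of Proposition~\ref{lower} consists of at least $p^D$ ideals of index $p^e$, where
$$D=625i^2+190i-16,\qquad e=250i^2+76i-6,\qquad\frac{D+1}e=\frac52.$$
For all sufficiently large $i$, the two-generator group $G$ associated with
$$\LL\big(n,\ \{3,5,9\}\cup\{n-80i+1,n-80i+3,\dots,n-1\}\big)$$
therefore has $\al(G)=5/2$.
\end{example}

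\end{document}
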